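\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{conjecture}[thr]{Conjecture}
\newtheorem{claim}[thr]{Claim}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newenvironment{claimproof}{\begin{proof}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\far}{\iint_{B=0}}

\title{Line subgraphs of diameter at most $t$: below the constant $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Ne\v{s}et\v{r}il asked how many edges a graph of maximum degree $\Delta$ can have if its line graph has diameter at most $t$. For $t\ge3$ the best known upper bound has been $\frac32\Delta^t$. We show that the constant $\frac32$ is not optimal for any such $t$: it can be replaced by $\frac32-2^{-t-9}$, and by $\frac32-2^{-t-6}+o(1)$ as $\Delta\to\infty$. The same holds for cliques in the $t$-th power of the line graph. We also prove a density version of the $\frac32$ bound that is uniform in $t$. It lowers the upper bound on the distance-$t$ chromatic index from $1.941\Delta^t$ to $1.857\Delta^t$, for each $t\ge 3$ and all large $\Delta$.
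\end{abstract}

\section{Introduction}\label{sec:intro}

Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{Erd88} asked for the least number $h_t(\Delta)$ of edges that forces a graph $G$ of maximum degree at most $\Delta$ to contain two edges at distance more than $t$ in its line graph $L(G)$. This is the degree--diameter problem for edges. Chung, Gy\'arf\'as, Tuza and Trotter~\cite{CGTT90} proved that $h_2(\Delta)\le\frac54\Delta^2+1$, which is sharp for even $\Delta$. For larger $t$, Cambie, Cames van Batenburg, de Joannis de Verclos and Kang proposed the following.

\begin{conjecture}[\cite{CCJK22}]\label{conj:upper}
For each fixed $t\ge3$, $h_t(\Delta)\le(1+o(1))\Delta^t$ as $\Delta\to\infty$.
\end{conjecture}

\noindent
Cames van Batenburg and Korsky~\cite{CaKo26} recently obtained the matching lower bound $(1-o(1))\Delta^t$ for every $t$. Kumar, Mohar and Pragada~\cite{KMP26} disproved the conjecture for $t=3$ by showing that $\liminf h_3(\Delta)/\Delta^3\ge253/225$. It is undecided for $t\ge4$. For every $t\ge3$, the best upper bound has remained $h_t(\Delta)\le\frac32\Delta^t+1$, from~\cite{CCJK22}. Our main result improves its leading constant.

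\begin{thr}\label{thm:mainht}
For all $t\ge3$ and $\Delta\ge1$, $h_t(\Delta)\le\left(\frac32-2^{-t-9}\right)\Delta^t+1$.
\end{thr}

As in~\cite{CCJK22}, we prove a stronger statement about the clique number $\omega(L(G)^t)$ of the $t$-th power of the line graph. It is shown there that
\begin{equation}\label{eq:old}
\omega(L(G)^t)\le\frac32\Delta\sum_{i=0}^{t-1}(\Delta-1)^i\le\frac32\Delta^t .
\end{equation}
For $t=2$, smaller constants were found in~\cite{FaPo19,KMP26}, and Lu, Qiao, Ying and Song~\cite{LQYS26} have announced the optimal constant $\frac54$. We know of no earlier improvement of the constant for any $t\ge3$.

\begin{thr}\label{thm:mainclique}
Let $t\ge3$ and let $G$ be a graph of maximum degree at most $\Delta$. Then
\[
\omega(L(G)^t)\le\left(\tfrac32-2^{-t-6}\right)(\Delta+1)^t
\qquad\text{and}\qquad
\omega(L(G)^t)\le\left(\tfrac32-2^{-t-9}\right)\Delta^t .
\]
Moreover, $\omega(L(G)^3)<1.497(\Delta+1)^3$.
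\end{thr}

\noindent
Theorem~\ref{thm:mainht} is immediate from the second bound. The proof of~\eqref{eq:old} uses only that every edge of the clique is close to the edges at one fixed vertex, and under that hypothesis the constant $\frac32$ is best possible~\cite[Sec.~3]{CCJK22}. We show that the extremal local structure cannot occur around almost all vertices at once.

The gain in Theorem~\ref{thm:mainclique} is small, and it decays with $t$. We have not been able to obtain a constant below $\frac32$ that is independent of $t$, nor to decide Conjecture~\ref{conj:upper} for any $t\ge4$. The first step of the proof does, however, strengthen the $\frac32$ bound in a way that is uniform in $t$.

\begin{thr}\label{thm:density}
Let $t\ge2$, let $G$ be a graph of maximum degree at most $\Delta$, and let $F$ be a set of $\rho(\Delta+1)^t$ edges of $G$, where $\rho\ge\frac32$. The number of ordered pairs in $F\times F$ at distance at most $t$ in $L(G)$ is at most
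\[
\left(2\rho-\frac{\rho}{2\rho-1}\right)(\Delta+1)^{2t}.
\]
\end{thr}

\noindent
The coefficient is less than $\rho^2$ as soon as $\rho>\frac32$, and for $\rho=2$ it equals $\frac56\rho^2$.

This has a consequence for the distance-$t$ chromatic index $\chi(L(G)^t)$. Bounding it through the density of neighbourhoods is an idea of Molloy and Reed~\cite{MoRe97} for $t=2$, where Bruhn and Joos~\cite{BrJo18} found the optimal density $\frac34$. Kaiser and Kang~\cite{KaKa14} extended the approach to all $t$. For $t\ge3$ the best bound we know of is $1.941\Delta^t$, from~\cite{CCJK22}, whose authors suggested that better density estimates should improve it.

\begin{cor}\label{cor:chi}
For each $t\ge3$ there is $\Delta_0$ such that $\chi(L(G)^t)<1.857\Delta^t$ for every graph $G$ of maximum degree $\Delta\ge\Delta_0$.
\end{cor}

\begin{proof}
Hurley, de Joannis de Verclos and Kang~\cite[Thm.~1.2]{HJK22} proved the following for all $0<\sigma\le1$ and $\iota>0$. If a graph has sufficiently large maximum degree $d$, and each neighbourhood spans at most $(1-\sigma)\binom d2$ edges, then its chromatic number is at most $(1-\sigma/2+\sigma^{3/2}/6+\iota)d$.

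Let $d=2(\Delta+1)^t+1$. A neighbourhood in $L(G)^t$ has $\rho(\Delta+1)^t$ elements for some $\rho\le2$. It spans at most $\frac53(\Delta+1)^{2t}\le\frac56\binom d2$ edges of $L(G)^t$: this is trivial if $\rho<\frac32$, and follows from Theorem~\ref{thm:density} otherwise. Apply the quoted result with $\sigma=\frac16$ to the disjoint union of $L(G)^t$ and $K_{1,d}$, and note that $2(1-\frac1{12}+6^{-5/2})<1.8561$.
\end{proof}

\subsection{Terminology and notation}

Throughout, $t\ge2$, $G$ is a finite graph on vertex set $V$ with maximum degree at most $\Delta$, and $H$ is a spanning subgraph of $G$ with at least one edge. Put $D=\Delta+1$ and $\rho=|E(H)|/D^t$. We abbreviate normalised sums by
\[
\int_x f(x)=D^{1-t}\sum_{x\in V}f(x),
\]
and write $\iint$ for the corresponding double sum over ordered pairs of vertices. Matrices are indexed by $V$, and inequalities between them are entrywise. Inside $\iint$, juxtaposition means the pointwise product, and matrix products are enclosed in brackets.

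Let $A$ be the adjacency matrix of $G$, with the diagonal entry at $v$ replaced by $D-d_G(v)\ge1$. Let $A_H$ be the adjacency matrix of $H$. Define
\[
P=A/D,\qquad Q=A_H/D,\qquad W=A^{t-1},\qquad
B(v,x)=\begin{cases}1&\text{if }d_G(v,x)\le t-1,\\0&\text{otherwise.}\end{cases}
\]
All four matrices are symmetric, $P$ is stochastic, $Q\le P$, $B\le W$, and $\int_xW(v,x)=1$ for every $v$. Two edges are at distance at most $t$ in $L(G)$ if and only if $B(v,x)=1$ for an end $v$ of the first and an end $x$ of the second. Let
\[
r(v)=d_H(v)/D\qquad\text{and}\qquad w(v)=\int_x(W-B)(v,x)=1-\int_xB(v,x).
\]
Both functions take values in $[0,1]$, and $\int r=2\rho$. One may think of $w(v)$ as the proportion of walks from $v$ that are wasted.

To an ordered pair $(v,x)$ we attach the numbers
\[
p=r(v),\quad q=r(x),\quad a=(QB)(v,x),\quad b=(BQ)(v,x),\quad \alpha=a/p,\quad\beta=b/q,
\]
where $0/0=0$. Thus $\alpha$ is the proportion of $H$-neighbours of $v$ that lie within distance $t-1$ of $x$. Exchanging $v$ and $x$ exchanges $p$ with $q$, $a$ with $b$, and $\alpha$ with $\beta$. Finally, define $X$ by
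\begin{equation}\label{eq:X}
\iint aq=\iint bp=\iint Bpq=2\rho-X.
\end{equation}
The three sums agree because $Q$ is symmetric with row sums $r$. From $pq\le\frac12(p^2+q^2)$ we get $\iint Bpq\le\int r^2(1-w)$. Hence $X\ge\int r(1-r+rw)$, and so
\begin{equation}\label{eq:Xbounds}
X\ge\int rw\ge0\qquad\text{and}\qquad X\ge\int r(1-r).
\end{equation}

\section{A bound on the density of subgraphs of $L(G)^t$}\label{sec:density}

In this section we prove Theorem~\ref{thm:density}, keeping track of error terms that are needed later. The argument is a symmetric, averaged counterpart of the walk counting in~\cite[Sec.~3]{CCJK22}.

The \emph{pattern} of an ordered pair $(e,f)$ of edges of $H$ is the $2\times2$ submatrix of $B$ whose rows are the ends of $e$ and whose columns are the ends of $f$. We allow $e=f$. A pattern has \emph{type} $0$, $1$, $3$ or $4$ if it has that many ones. A pattern with two ones has type $\parallel$ if they share a row or column, and type $\times$ otherwise. Let $n_iD^{2t}$ be the number of pairs of type $i$. The $n_i$ sum to $\rho^2$, and the pairs of type $0$ are those at distance more than $t$ in $L(G)$. Put
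\[
N=n_\parallel+n_3+2n_4\qquad\text{and}\qquad
J_\theta=\far pq\left(\frac{\alpha+\beta}2-\theta\right)^2 .
\]

\begin{prop}\label{prop:count}
Let $0\le\theta\le\frac12$ and $\kappa=2-2\theta-\theta^2$. Then
\[
(2-4\theta^2)\rho^2-2n_0+N+J_\theta+\left(\kappa-\tfrac58\right)X\le2\kappa\rho .
\]
\end{prop}

\begin{proof}
We first show that $\alpha$ and $\beta$ are close when $X$ is small. The reason is that $a$ and $b$ are both at most $g=(PW)(v,x)=(WP)(v,x)$.

\begin{claim}\label{cl:commute}
$\iint pq(\alpha-\beta)^2\le\frac52X$.
\end{claim}

\begin{claimproof}
For $z\in[0,1]$ let
\[
\varphi(z)=\max\left\{0,\frac{9z-4}5\right\},\qquad
\psi(z)=\min\left\{1,\frac{4(1-z)}{5z}\right\},\qquad
\zeta=\varphi+\psi,
\]
with $\psi(0)=1$. These functions are nonnegative and satisfy
\[
\varphi(z)+z\psi(z)=z,\qquad
\zeta(z)=z+(1-z)\psi(z)\ge z+\tfrac45(1-z)^2,\qquad
\zeta(z)\ge\tfrac45 .
\]
For the last inequality, note that $\zeta(z)=1$ if $z\le\frac49$, and $\zeta(z)=\frac15(9z+4/z-8)$ otherwise. We show that
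\begin{equation}\label{eq:pointwise}
aq+bp+\tfrac45pq(\alpha-\beta)^2\le\max\{a,b\}\big(\varphi(p)+\varphi(q)\big)+a\psi(p)+b\psi(q).
\end{equation}
If $pq=0$ then the left side vanishes. So fix $p,q>0$, and assume by symmetry that $a\le b$. On the polygon given by $0\le a\le p$ and $a\le b\le q$, the left side is convex in $(a,b)$ and the right side is linear. It therefore suffices to check the vertices, of which $(0,0)$ is trivial.
\begin{itemize}
\item At $(0,q)$, the left side is $\frac95pq$, and the right side is $q(\varphi(p)+\zeta(q))\ge\frac95pq$.
\item At $(q,q)$, where $q\le p$, the left side is
\[
q\big(p+q+\tfrac45p(1-q/p)^2\big)\le q\big(p+q+\tfrac45(1-q)^2\big)\le q\big(\zeta(p)+\zeta(q)\big),
\]
and the last expression is the right side. The vertex $(p,p)$, where $p<q$, is symmetric.
\item At $(p,q)$, where $p<q$, the left side is $2pq$, and the right side is
\[
q\varphi(p)+p\psi(p)+q\zeta(q)\ge q\big(\varphi(p)+p\psi(p)\big)+q^2\ge2pq .
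\]
\end{itemize}
Now sum~\eqref{eq:pointwise} over all pairs. We have $\max\{a,b\}\le g$, $\int_xg=\int_vg=1$, $\int_xa\le p$ and $\int_vb\le q$. So the right side sums to at most $2\int(\varphi(r)+r\psi(r))=4\rho$. By~\eqref{eq:X}, the left side sums to $4\rho-2X+\frac45\iint pq(\alpha-\beta)^2$.
\end{claimproof}

Given an entry $c$ of a pattern, let $c'$ be the other entry in its column and $c''$ the other entry in its row. Give this entry the charge
\[
\tfrac\kappa2(c'+c'')-(1-c)(c'-\theta)(c''-\theta).
\]
Choosing a pair of edges of $H$ together with an entry of its pattern amounts to choosing $v$, $x$, an $H$-neighbour $u$ of $v$ and an $H$-neighbour $y$ of $x$. Then $(c,c',c'')=(B(v,x),B(u,x),B(v,y))$. Hence the total charge divided by $D^{2t}$ is
\begin{equation}\label{eq:charge}
\frac\kappa2\iint(aq+bp)-\far pq(\alpha-\theta)(\beta-\theta)
\le\kappa(2\rho-X)-J_\theta+\tfrac58X .
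\end{equation}
Here we used~\eqref{eq:X}, Claim~\ref{cl:commute}, and the identity $(\alpha-\theta)(\beta-\theta)=(\frac{\alpha+\beta}2-\theta)^2-\frac14(\alpha-\beta)^2$.

On the other hand, the sum of the four charges in a pattern depends only on its type.
\[
\begin{array}{c|l|c}
\text{type}&\text{sum of charges}&\text{excess over }2-4\theta^2\\\hline
0&-4\theta^2&-2\\
1&\kappa+2\theta(1-\theta)-\theta^2&0\\
\times&2\kappa-2(1-\theta)^2&0\\
\parallel&2\kappa+2\theta(1-\theta)&2-2\theta\\
3&3\kappa-(1-\theta)^2&3-4\theta\\
4&4\kappa&6-8\theta
\end{array}
\]
As $\theta\le\frac12$, the left side of~\eqref{eq:charge} is at least $(2-4\theta^2)\rho^2-2n_0+N$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $E(H)=F$ and $\theta=1/(2\rho-1)\le\frac12$. Since $\kappa\ge\frac34$ and $N,J_\theta,X\ge0$, Proposition~\ref{prop:count} gives
\[
\rho^2-n_0\le2\theta^2\rho^2+\kappa\rho=2\rho-\frac{\rho}{2\rho-1}.\qedhere
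\]
\end{proof}

\section{A general bound on $\omega(L(G)^t)$}\label{sec:general}

We begin with an informal account of the idea. Suppose that $E(H)$ is a clique in $L(G)^t$ with $\rho$ very close to $\frac32$. Proposition~\ref{prop:count} then says that few walks are wasted, and that a typical vertex $x$ far from $v$ is close to half of the neighbours of $v$. Call that half the label of $x$. If $xy$ is an edge with both ends far from $v$, then the clique condition makes the labels of $x$ and $y$ complementary. So a walk that stays far from $v$ remembers its initial label, and a walk of length about $t$ stays far from $v$ with probability about $2^{-t}$. However, each label turns out to be shared by very few vertices. These walks therefore end in a small set, and most of them are wasted after all.

The following proposition makes this precise.

\begin{prop}\label{prop:clique}
Let $\ell$ be the even member of $\{t-1,t\}$. If $E(H)$ is a clique in $L(G)^t$, then
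\[
\rho\le\frac32-\frac1{50\cdot2^\ell+51\ell}.
\]
\end{prop}

\begin{proof}
Write $\rho=\frac32-s$ and $J=J_{1/2}$. Since $n_0=0$, Proposition~\ref{prop:count} with $\theta=\frac12$ gives
\begin{equation}\label{eq:slack}
N+J+\tfrac18X\le\rho s .
\end{equation}
In particular $s\ge0$, and we may assume that $s<\frac1{51}$. By symmetry and Claim~\ref{cl:commute},
\begin{equation}\label{eq:M}
M:=\far pq\left(\alpha-\tfrac12\right)^2=\far pq\left(\beta-\tfrac12\right)^2
=J+\frac14\far pq(\alpha-\beta)^2\le J+\tfrac58X .
\end{equation}

For $v$ with $r(v)>0$, let $u$ be a uniformly random $H$-neighbour of $v$, and define
\[
\xi_v(u,x)=2\big(B(u,x)-\alpha(v,x)\big),\qquad C_v(x,y)=\Ex_u\,\xi_v(u,x)\xi_v(u,y).
\]
If $r(v)=0$, put $C_v=0$. The matrix $C_v$ is four times a covariance matrix of $\{0,1\}$-valued random variables. So it is positive semidefinite and has entries in $[-1,1]$. Let
\[
K(x,y)=r(x)r(y)\int_v r(v)^2\big(1-B(v,x)\big)\big(1-B(v,y)\big)C_v(x,y)^2 .
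\]
The matrix $K$ has nonnegative entries, and it is positive semidefinite by the Schur product theorem. Set
\[
\tau_j=\int_x\sum_yP^j(x,y)K(x,y)=D^{1-t}\operatorname{tr}(P^jK).
\]
Diagonalising $P$ gives $\tau_j=\sum_i\mu_i\lambda_i^j$, with real $\lambda_i$ and weights $\mu_i\ge0$ that do not depend on $j$. Since $\ell$ is even, Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\tau_\ell\,\tau_0^{\ell-1}\ge\tau_1^\ell .
\end{equation}
We estimate the three quantities in turn.

\begin{claim}\label{cl:tau0}
$\tau_0\le4\rho(1+s)$.
\end{claim}

\begin{claimproof}
By~\eqref{eq:X} and~\eqref{eq:slack},
\[
\tau_0\le\far pq=4\rho^2-2\rho+X=4\rho-4\rho s+X\le4\rho+4\rho s.\qedhere
\]
\end{claimproof}

\begin{claim}\label{cl:tau1}
$\tau_1\ge2\rho(1-50s)$.
\end{claim}

\begin{claimproof}
Consider the ordered triples $(v,x,y)$ with $r(v)>0$, $xy\in E(H)$ and $B(v,x)=B(v,y)=0$. Give such a triple the weight $D^{1-2t}r(v)$. As $P\ge Q$ and $K\ge0$, the quantity $\tau_1$ is at least the weighted sum of $r(v)r(x)r(y)C_v(x,y)^2$ over these triples.

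Fix a triple, and write $z_x=2\alpha(v,x)-1$ and $z_y=2\alpha(v,y)-1$. Since $E(H)$ is a clique, every $H$-neighbour $u$ of $v$ has $B(u,x)=1$ or $B(u,y)=1$. It follows that
\[
C_v(x,y)=-(1-z_x)(1-z_y)\qquad\text{and}\qquad z_x+z_y=2\,\Ex_uB(u,x)B(u,y).
\]
Consequently,
\[
C_v(x,y)^2\ge2(1-z_x)(1-z_y)-1\ge1-2(z_x+z_y)-(z_x^2+z_y^2).
\]
As $C_v(x,y)^2\le1$, we obtain
\[
r(v)r(x)r(y)C_v(x,y)^2\ge1-2(z_x+z_y)-(z_x^2+z_y^2)-\big(3-r(v)-r(x)-r(y)\big).
\]
We bound the weighted sums of the four terms on the right.
\begin{itemize}
\item By~\eqref{eq:X}, the total weight is
\[
\far p(q-b)\ge\far pq-\iint bp=4\rho^2-4\rho+2X=2\rho-4\rho s+2X .
\]
\item The weighted sum of $\Ex_uB(u,x)B(u,y)$ is $D^{-2t}$ times the number of quadruples $(v,u,x,y)$ with $vu,xy\in E(H)$ whose pattern has zeros in row $v$ and ones in row $u$. Each pair of type $\parallel$ yields at most two such quadruples, and other pairs yield none. So $2(z_x+z_y)$ sums to at most $8N$.
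\item The term $z_x^2+z_y^2$ sums to at most $2\far pq(2\alpha-1)^2=8M$.
\item The last term sums to at most $3\cdot2\rho\int r(1-r)\le9X$, by~\eqref{eq:Xbounds}.
\end{itemize}
Together with~\eqref{eq:M} and~\eqref{eq:slack}, this gives
\[
\tau_1\ge2\rho-4\rho s-8N-8J-12X\ge2\rho-100\rho s.\qedhere
\]
\end{claimproof}

The next claim expresses that two unrelated vertices rarely have correlated labels.

\begin{claim}\label{cl:mean}
$\iint K\le22X+8N+16J$.
\end{claim}

\begin{claimproof}
For vertices $u,u'$ let
\[
\Gamma(u,u')=\int_xB(u,x)\left(B(u',x)-\tfrac12\right),\qquad
\Lambda(u,u')=\int_xW(u,x)\left(B(u',x)-\tfrac12\right).
\]
Both lie in $[-\frac12,\frac12]$, and they differ by at most $\frac12w(u)$. Hence $\Gamma(u,u')^2\le\Lambda(u,u')^2+\frac12w(u)$.

Fix $v$ with $r(v)>0$, and let $u,u'$ be independent uniformly random $H$-neighbours of $v$. The function $\int_x\xi_v(u,x)\xi_v(u',x)$ is obtained from $4\Gamma(u,u')$ by first subtracting the mean over $u'$ and then subtracting the mean over $u$. Neither operation increases the mean square. Therefore
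\[
\int_x\int_yC_v(x,y)^2=\Ex_{u,u'}\left(\int_x\xi_v(u,x)\xi_v(u',x)\right)^2\le16\,\Ex_{u,u'}\Gamma(u,u')^2 .
\]
Multiply by $r(v)^2$ and sum over $v$. Using~\eqref{eq:Xbounds}, we get
\begin{equation}\label{eq:KU}
\iint K\le16U+8\int rw\le16U+8X,\qquad\text{where}\quad U=\int_{u'}\sum_uQ^2(u',u)\Lambda(u,u')^2 .
\end{equation}

To bound $U$, split off the last step of the walks counted by $W$:
\[
\Lambda(u,u')=\sum_yP^{t-2}(u,y)\left((BP)(u',y)-\tfrac12\right).
\]
Jensen's inequality and $Q^2P^{t-2}\le QP^{t-1}$ now give
\[
U\le\iint(QW)\left((BP)-\tfrac12\right)^2=\iint(QW)\Big(\tfrac14-(BP)\big(1-(BP)\big)\Big).
\]
At a pair $(v,x)$, the entry of $BP$ equals $q\beta+(1-q)\beta'$ for some $\beta'\in[0,1]$. By concavity, $(BP)(1-(BP))\ge q\beta(1-\beta)$ there. Moreover $\iint(QW)=2\rho$ and $(QW)\ge a=p\alpha$. Thus
\[
U\le\frac\rho2-\far pq\,\alpha\beta(1-\beta)\le\frac\rho2-\frac14\far pq\,\alpha+M,
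\]
where we wrote $\beta(1-\beta)=\frac14-(\beta-\frac12)^2$ and used $\alpha\le1$.

By~\eqref{eq:X}, $\far pq\,\alpha=2\rho-X-\iint Bpq\,\alpha$. The last sum is $D^{-2t}$ times the number of entries with $c=c'=1$, taken over the patterns of all pairs. It is therefore at most $2n_\parallel+2n_3+4n_4=2N$. So $U\le\frac14X+\frac12N+M\le\frac78X+\frac12N+J$ by~\eqref{eq:M}, and the claim follows from~\eqref{eq:KU}.
\end{claimproof}

\begin{claim}\label{cl:taul}
$\tau_\ell\le200\rho s$.
\end{claim}

\begin{claimproof}
Let $j=\ell-(t-1)\in\{0,1\}$ and $R=W-B\ge0$. Then
\[
\tau_\ell=\iint(P^jW)K=\iint(P^jB)K+\iint(P^jR)K .
\]
The entries of $P^jB$ are at most $1$, so the first term is at most $\iint K$. For the second, note that $K(x,y)\le2\rho\,r(y)\le3r(y)$ and $\int_x(P^jR)(x,y)=w(y)$. So it is at most $3\int rw\le3X$. By Claim~\ref{cl:mean} and~\eqref{eq:slack}, $\tau_\ell\le25X+8N+16J\le200\rho s$.
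\end{claimproof}

Substituting Claims~\ref{cl:tau0},~\ref{cl:tau1} and~\ref{cl:taul} into~\eqref{eq:jensen} gives
\[
200\rho s\ge4\rho(1+s)\left(\frac{1-50s}{2(1+s)}\right)^\ell\ge4\rho\,2^{-\ell}(1-51s)^\ell\ge4\rho\,2^{-\ell}(1-51\ell s).
\]
That is, $(50\cdot2^\ell+51\ell)s\ge1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainclique}]
We may assume that $G$ has an edge. Apply Proposition~\ref{prop:clique} to a largest clique of $L(G)^t$. If $t=3$, then $\ell=2$ and $\rho\le\frac32-\frac1{302}$, which is less than both $1.497$ and $\frac32-2^{-9}$. If $t\ge4$, then $50\cdot2^\ell+51\ell\le50\cdot2^t+51t\le2^{t+6}$. This proves the first bound and the last.

For the second bound, let $\eta=2^{-t-6}$. The case $\Delta=1$ is trivial. If $\Delta\ge7t/(4\eta)$, then the first bound gives
\[
\omega(L(G)^t)\le\tfrac32e^{-2\eta/3}e^{t/\Delta}\Delta^t\le\tfrac32e^{-2\eta/21}\Delta^t .
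\]
Otherwise $2\le\Delta<7t/(4\eta)$, and we use~\eqref{eq:old}. The sums $S_j=\sum_{i<j}(\Delta-1)^i$ satisfy $S_2=\Delta$ and $S_{j+1}=(\Delta-1)S_j+1\le(\Delta-\frac12)S_j$ for $j\ge2$. Since $t-2\ge t/3$,
\[
\omega(L(G)^t)\le\tfrac32\Delta S_t\le\tfrac32e^{-(t-2)/(2\Delta)}\Delta^t\le\tfrac32e^{-2\eta/21}\Delta^t .
\]
In both cases we conclude from $\frac32e^{-2\eta/21}\le\frac32-\frac\eta8$.
\end{proof}

We have not optimised the numerical constants. The factor $2^{-\ell}$ is a more serious limitation: it reflects the chance that a walk of length $\ell$ stays far from a given vertex, and we see no way to avoid it with this method. It remains open whether there is an absolute constant $\eps>0$ such that $\omega(L(G)^t)\le(\frac32-\eps)\Delta^t$ for all $t\ge3$.

\begin{thebibliography}{99}

\bibitem{BrJo18}
H.~Bruhn and F.~Joos.
A stronger bound for the strong chromatic index.
{\em Combin. Probab. Comput.}, 27(1):21--43, 2018.

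\bibitem{CCJK22}
S.~Cambie, W.~Cames van Batenburg, R.~de Joannis de Verclos, and R.~J. Kang.
Maximizing line subgraphs of diameter at most $t$.
{\em SIAM J. Discrete Math.}, 36(2):939--950, 2022. arXiv:2103.11898.

\bibitem{CaKo26}
W.~Cames van Batenburg and S.~Korsky.
Asymptotically attaining the Moore bound.
arXiv:2608.03965, 2026.

\bibitem{CGTT90}
F.~R.~K. Chung, A.~Gy\'arf\'as, Z.~Tuza, and W.~T. Trotter.
The maximum number of edges in $2K_2$-free graphs of bounded degree.
{\em Discrete Math.}, 81(2):129--135, 1990.

\bibitem{Erd88}
P.~Erd\H{o}s.
Problems and results in combinatorial analysis and graph theory.
{\em Discrete Math.}, 72:81--92, 1988.

\bibitem{FaPo19}
M.~Faron and L.~Postle.
On the clique number of the square of a line graph and its relation to maximum degree of the line graph.
{\em J. Graph Theory}, 92(3):261--274, 2019.

\bibitem{HJK22}
E.~Hurley, R.~de Joannis de Verclos, and R.~J. Kang.
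An improved procedure for colouring graphs of bounded local density.
{\em Adv. Comb.}, Paper No.~7, 2022.

\bibitem{KaKa14}
T.~Kaiser and R.~J. Kang.
The distance-$t$ chromatic index of graphs.
{\em Combin. Probab. Comput.}, 23(1):90--101, 2014.

\bibitem{KMP26}
H.~Kumar, B.~Mohar, and S.~Pragada.
An improved bound for the strong clique index of graphs.
arXiv:2607.02698, 2026.

\bibitem{LQYS26}
Z.~Lu, C.~Qiao, Q.~Ying, and H.~Song.
The proof of the Faudree--Gy\'arf\'as--Schelp--Tuza conjecture.
arXiv:2611.38638, 2026.

\bibitem{MoRe97}
M.~Molloy and B.~Reed.
A bound on the strong chromatic index of a graph.
{\em J. Combin. Theory Ser. B}, 69(2):103--109, 1997.

\end{thebibliography}

\end{document}
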